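\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}

\title{Translational surfaces of constant principal-curvatures ratio\\ with arbitrary generating curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all translational surfaces with a constant ratio of principal curvatures, in simply isotropic and in Euclidean geometry, without assuming the generating curves to be planar or analytic. This solves a problem of Yorov, Skopenkov, and Pottmann. In isotropic geometry, the helicoid is the only surface missing from their list. In Euclidean geometry, only minimal surfaces occur. More generally, a Euclidean translational surface is minimal or flat if its mean and Gaussian curvatures $H,K$ satisfy an irreducible polynomial relation of degree at most $3$ in $H$, and the bound $3$ is sharp. In particular, a translational surface of nonzero constant mean curvature lies on a circular cylinder.
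\end{abstract}

\tableofcontents

\section{Introduction}

We classify the translational surfaces whose two principal curvatures have a constant ratio, both in Euclidean and in simply isotropic geometry. A surface is \emph{translational} if it is the sum $\alpha(u)+\beta(v)$ of two curves. Surfaces with a constant ratio of principal curvatures are known as \emph{CRPC surfaces}; the ratio $-1$ gives the minimal ones. They arise in architecture, because for negative curvature their asymptotic curves meet at a fixed angle. Isotropic geometry serves as a simpler model for their study; see \cite{YSP}.

The main theorem of Yorov, Skopenkov, and Pottmann \cite[Section~7]{YSP} lists the translational CRPC surfaces in isotropic geometry under the hypothesis that one generating curve is planar. The case of two non-planar curves is posed in \cite[Section~9]{YSP} as an open problem in both geometries. We settle it in Theorem~\ref{th-iso} and Corollary~\ref{cor-euc}: such a surface must be minimal, and in isotropic geometry the only additional surface is the helicoid.

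In Euclidean geometry we prove more. Theorem~\ref{th-euc} covers every polynomial relation $\Phi(H,K)=0$ of degree at most $3$ in $H$ and of any degree in $K$. The paraboloid of revolution shows that it fails for degree $4$. The theorem includes constant mean curvature and all linear Weingarten relations.

Our method is to fix a point of one generating curve and to replace the tangent and curvature data of the other by their Zariski closure. The curvature equation persists on this complex variety. There we can reach points that are invisible on the real surface, and at such points the orders of vanishing of the terms do not match.

\subsection{Previous work}

\textbf{Euclidean geometry.} Minimal translational surfaces go back to Scherk and Lie; see \cite[\S\S77, 81]{Nitsche}. Classifications for arbitrary generating curves are given by L\'opez and Perdomo \cite{LP} and by Hasanis and L\'opez \cite{HLmin}. Flat translational surfaces are cylindrical \cite{LM}, and $K$ cannot be a nonzero constant \cite{HLK}; Theorem~\ref{th-euc} contains the latter result.

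For other relations, the results we know of assume planarity. Nonzero constant mean curvature was treated by Liu \cite{Liu} for the graphs $z=f(x)+g(y)$, and by Hasanis \cite{Hasanis} when one generating curve is planar. Weingarten surfaces of the form $z=f(x)+g(y)$ were studied in \cite{DGV,BL}.

\textbf{Isotropic geometry.} Strubecker \cite{Strubecker} found three isotropic analogs of Scherk's surface. Translational surfaces with constant $H$ or $K$ and at least one planar generating curve were classified by Milin \v{S}ipu\v{s} \cite{Milin} and Aydin \cite{Aydin}. The closest work is \cite{YSP}, whose main result we quote as Theorem~\ref{th-YSP} and use. From its proof we also borrow the idea of reading the CRPC equation, with one parameter fixed, as an algebraic condition on the derivatives of the other curve.

The conic in Lemma~\ref{l-conic} is the isotropic counterpart of the quadratic cone in \cite{LP}. Both belong to Lie's theory of surfaces with two translational nets; see \cite{theta} for a modern account. That the helicoid is translational was known to Lie as well.

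\section{Preliminaries}\label{sec-prelim}

\subsection{Surfaces and their curvatures}

Throughout, a \emph{translational surface} is the image of a $C^3$ embedding
\[
r(u,v)=\alpha(u)+\beta(v),\qquad (u,v)\in I\times J,
\]
where $I,J$ are open intervals. By \emph{shrinking} we mean passing to open subintervals.

The \emph{top view} is the projection to the $xy$-plane. An \emph{isotropic similarity} is an affine map which acts on $(x,y)$ by a Euclidean similarity and sends $z$ to $c_0+c_1x+c_2y+c_3z$, where $c_3\ne0$. Vertical planes are called \emph{isotropic}. A surface without isotropic tangent planes is \emph{admissible}. Such a surface is locally a graph $z=h(x,y)$, and its \emph{isotropic principal curvatures} are the eigenvalues of the Hessian of $h$.

In either geometry, let $\kappa_1,\kappa_2$ be the principal curvatures, $H=(\kappa_1+\kappa_2)/2$, and $K=\kappa_1\kappa_2$. A surface has the \emph{constant ratio} $a\neq0$ if $K\ne0$ and $\kappa_1/\kappa_2\in\{a,1/a\}$ everywhere. Equivalently,
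\begin{equation}\label{eq-crpc}
K\neq0\qquad\text{and}\qquad 4H^2=cK,\qquad\text{where } c:=(a+1)^2/a.
\end{equation}
Note that $c=0$ only for $a=-1$, and $c=4$ only for $a=1$.

\subsection{Slope parameters in isotropic geometry}\label{sec-slope}

Consider an admissible translational surface such that neither $\alpha$ nor $\beta$ lies in an isotropic plane. Then the top view of each curve has a point of nonzero curvature. After a rotation about the $z$-axis and shrinking, the slopes $dy/dx$ of the top views can serve as parameters. Call them $s\in I$ and $t\in J$. Then
\[
\alpha'(s)=\frac{(1,s,p(s))}{f(s)},\qquad \beta'(t)=\frac{(1,t,q(t))}{g(t)},
\]
where $p,q\in C^2$, and $f,g\in C^1$ vanish nowhere. By admissibility, $s\ne t$. The curve $\alpha$ is planar if $p$ is an affine function, and likewise for $\beta$ and $q$.

Write the surface as $z=h(x,y)$. Since $\alpha'$ and $\beta'$ are tangent to it,
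\begin{equation}\label{eq-grad}
h_x+sh_y=p(s),\qquad h_x+th_y=q(t).
\end{equation}
Differentiating along the two curves, we see that the Hessian form of $h$ is diagonal in the basis $(1,s),(1,t)$, with the entries
\begin{equation}\label{eq-LN}
L=f\,(p'-h_y)=-\frac{fP}{t-s},\qquad N=g\,(q'-h_y)=\frac{gQ}{t-s}.
\end{equation}
Here
\[
P:=q-p-(t-s)p',\qquad Q:=p-q+(t-s)q'.
\]
Consequently,
\begin{equation}\label{eq-HK}
K=-\frac{fgPQ}{(t-s)^4},\qquad 2H=\frac{(1+s^2)gQ-(1+t^2)fP}{(t-s)^3}.
\end{equation}

\subsection{Complex points of a curve}

The following lemma takes the place of analytic continuation. It is standard algebraic geometry, and we prove it in Appendix~\ref{sec-app}.

\begin{lemma}\label{l-closure}
Let $\gamma\colon I\to\C^n$, $n\ge2$, be a continuous map whose first coordinate is constant on no subinterval. After shrinking $I$, the Zariski closure $X$ of $\gamma(I)$ is irreducible. Moreover, if a polynomial $R$ does not vanish identically on $X$, then there is a subset $X^\circ\subset X\cap\{R\ne0\}$ with the following properties.
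\begin{enumerate}
\item[(a)] The first coordinate $\xi_1$ takes on $X^\circ$ all but finitely many complex values.
\item[(b)] Let $\xi\in X^\circ$, and let a polynomial $R_1$ not vanish identically on $X$. Then there is a holomorphic arc $\xi(\eps)\in X$, defined for small $\eps\in\C$, such that $\xi(0)=\xi$, $\xi_1(\eps)=\xi_1+\eps$, and $R_1(\xi(\eps))\not\equiv0$.
\item[(c)] If $\xi_2$ is constant on $X^\circ\cap\{\xi_1=w\}$ for infinitely many values $w$, then $\xi_2$ is a rational function of $\xi_1$ on $X$.
\end{enumerate}
\end{lemma}

A polynomial identity valid on $\gamma(I)$ is valid on $X$, and hence along the arcs in~(b).

\section{Translational surfaces in isotropic geometry}

\subsection{Isotropic CRPC surfaces}

Here is our first main result.

\begin{theorem}\label{th-iso}
Let $a\neq0$. An admissible translational surface has the constant ratio $a$ of isotropic principal curvatures if and only if an isotropic similarity takes it into one of the surfaces
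\begin{align}
&z=x^2+ay^2, \label{s1}\\
&r_b(u,v)=\begin{bmatrix} v+b\cos v\\ b\sin v+(b^2-1)\log|b-\sin v|+(1-b^2)u\\ e^u\end{bmatrix}, &&\text{if } a\ne\pm1,\label{s2}\\
&z=e^x\cos y, &&\text{if } a=-1,\label{s3}\\
&\sin x\,\sin z=\cos x\,\cos z\,\tanh y, &&\text{if } a=-1,\label{s4}\\
&x\sin z=y\cos z, &&\text{if } a=-1.\label{s5}
\end{align}
In \eqref{s2} we put $b:=(a+1)/(a-1)$; the variable $u$ is any real number, and $v$ ranges over an interval on which $\sin v\ne b$ and $b\sin v\neq1$. Each listed surface contains an admissible translational surface. If $a\ne-1$, then both generating curves are planar.
\end{theorem}

With $w=x+iy$, the admissible parts of \eqref{s3}, \eqref{s4}, and \eqref{s5} are the graphs of the harmonic functions $\operatorname{Re}e^w$, $\arg\sin w$, and $\arg w$, where the arguments are taken modulo $\pi$. Surface \eqref{s5} is the helicoid.

The theorem is proved by separating three cases:
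\begin{enumerate}
\item one of the curves is planar;
\item $a\ne-1$ and neither curve lies in an isotropic plane;
\item $a=-1$ and neither curve contains a planar arc.
\end{enumerate}
The first case is known.

\begin{theorem}[{\cite[Section~7]{YSP}}]\label{th-YSP}
Suppose that one generating curve of an admissible translational surface is planar. The surface has the constant ratio $a\ne0$ if and only if an isotropic similarity takes it into \eqref{s1}, or into $r_b$ with $a\ne1$, or, for $a=-1$, into
\begin{equation}\label{s6}
\bigl(u+v,\ \log\cos u-\log\cos v,\ u\bigr),\qquad |u|,|v|<\pi/2,\quad u+v\ne0.
\end{equation}
In this case the other generating curve is planar too.
\end{theorem}

The second case does not occur.

\begin{lemma}\label{l-nonminimal}
If an admissible translational surface has a constant ratio $a\ne0,-1$, then one of its generating curves lies in an isotropic plane.
\end{lemma}

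\begin{proof}
Suppose not, and use the notation of Section~\ref{sec-slope}. Put
\[
k_1:=(1+t^2)fP,\qquad k_2:=-(1+s^2)gQ,\qquad \Delta(s,t):=c(t-s)^2-4(1+s^2)(1+t^2).
\]
By \eqref{eq-HK}, the product $k_1k_2$ has the sign of $K$, so it vanishes nowhere. Equation \eqref{eq-crpc} reads $(1+s^2)(1+t^2)(k_1+k_2)^2=c(t-s)^2k_1k_2$, that is,
\begin{equation}\label{eq-key}
(1+s^2)(1+t^2)(k_1-k_2)^2=\Delta(s,t)\,k_1k_2.
\end{equation}
If $a=1$, then $k_1k_2>0$ and $\Delta=-4(1+st)^2$. This forces $st=-1$ on $I\times J$, which is absurd. So $c\ne0,4$.

Apply Lemma~\ref{l-closure} to $\gamma=(s,p,p',f)$ and $R=1+s^2$. For each fixed $t\in J$, both $k_1$ and $k_2$ are polynomials in these four coordinates. Hence \eqref{eq-key} holds on $X$, while $k_1k_2$ does not vanish identically there.

As a polynomial in $s$, the expression $\Delta$ has degree $2$ for all but finitely many $t$. Its discriminant is $16(c-4)(1+t^2)^2\neq0$, so its roots are simple. Furthermore, $\Delta(s_0,\cdot)$ is a nonzero polynomial for every $s_0\in\C$. Indeed, it equals $c(t-s_0)^2$ if $s_0=\pm i$, and otherwise it is nonzero at $t=s_0$. Thus a given $s_0$ is a root for only finitely many $t$. By Lemma~\ref{l-closure}(a), we can fix $t\in J$ and a point of $X^\circ$ whose first coordinate $s_0$ is a simple root of $\Delta(\cdot,t)$.

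Take an arc through this point as in Lemma~\ref{l-closure}(b), with $R_1=k_1k_2$. Along the arc, $\rho:=k_1/k_2$ is a nonzero meromorphic function of $\eps$, and
\[
\frac{(\rho-1)^2}{\rho}=\frac{\Delta(s_0+\eps,t)}{(1+(s_0+\eps)^2)(1+t^2)}.
\]
The right side has a simple zero at $\eps=0$. The left side can vanish there only if $\rho(0)=1$, and then its order is even. This is a contradiction.
\end{proof}

For the third case, put $F:=f/(1+s^2)$ and $G:=g/(1+t^2)$. The second formula in \eqref{eq-HK} becomes
\begin{equation}\label{eq-H}
GQ-FP=\frac{2H\,(t-s)^3}{(1+s^2)(1+t^2)}.
\end{equation}
Denote by $[\varphi]$ the class of a continuous function $\varphi$ of one variable modulo affine functions. A function of the form $\sum_j\varphi_j(s)\psi_j(t)$ determines the tensor $\sum_j[\varphi_j]\otimes[\psi_j]$. Every term of $FP$ except $F(s)q(t)$ is affine in $t$. Every term of $GQ$ except $p(s)G(t)$ is affine in $s$. So the tensor of the left side of \eqref{eq-H} is
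\begin{equation}\label{eq-tensor}
[p]\otimes[G]-[F]\otimes[q].
\end{equation}

\begin{lemma}\label{l-conic}
Suppose that $H=0$ and that neither $p$ nor $q$ is affine. Then there is a real polynomial $C(\sigma,\theta)$ of degree at most $2$ such that
\[
C(s,p(s))=C(t,q(t))=0,\qquad C_\theta(s,p(s))=2F(s),\qquad C_\theta(t,q(t))=2G(t).
\]
\end{lemma}

\begin{proof}
Tensor \eqref{eq-tensor} vanishes, and $[p],[q]\ne0$. Hence $F=\lambda p+l(s)$ and $G=\lambda q+m(t)$ for a constant $\lambda$ and affine functions $l,m$, with slopes $l',m'$. Substituting this into $FP=GQ$, we get
\[
B(t)-A(s)=(t-s)\bigl(U(s)+V(t)\bigr),
\]
where
\begin{align*}
A(s)&:=\bigl(\lambda p+l(s)+m(s)\bigr)p, & U(s)&:=Fp'+m'p,\\
B(t)&:=\bigl(\lambda q+l(t)+m(t)\bigr)q, & V(t)&:=Gq'+l'q.
\end{align*}
Taking the mixed derivative gives $U'(s)=V'(t)$. Thus $U=\mu s+\nu_1$ and $V=\mu t+\nu_2$ with constant $\mu,\nu_1,\nu_2$. It follows that
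\[
A=\mu s^2+(\nu_1+\nu_2)s+\nu_0,\qquad B=\mu t^2+(\nu_1+\nu_2)t+\nu_0
\]
for some constant $\nu_0$. So both $(s,p(s))$ and $(t,q(t))$ are zeros of
\[
C(\sigma,\theta):=\lambda\theta^2+\bigl(l(\sigma)+m(\sigma)\bigr)\theta-\mu\sigma^2-(\nu_1+\nu_2)\sigma-\nu_0.
\]

Computing $A'-2U$ in two ways, we find $(m-l)p'-(m'-l')p=\nu_2-\nu_1$. One more differentiation gives $(m-l)p''=0$. As $p$ is not affine, $m=l$. The formulas for $C_\theta$ follow.
\end{proof}

\begin{lemma}\label{l-minimal}
Under the hypotheses of Lemma~\ref{l-conic}, suppose that $K\ne0$. Then an isotropic similarity takes an open piece of the surface into \eqref{s1} with $a=-1$, \eqref{s3}, \eqref{s4}, or \eqref{s5}.
\end{lemma}

\begin{proof}
Fix a point of the surface. The polynomial $C(\sigma,h_x+\sigma h_y)$ has degree at most $2$ in $\sigma$. By \eqref{eq-grad}, it vanishes at $s$ and $t$, so it equals $\Lambda(\sigma-s)(\sigma-t)$ for some $\Lambda\in\R$. By Lemma~\ref{l-conic} and \eqref{eq-LN}, its derivative at $\sigma=s$ is
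\[
C_\sigma+C_\theta h_y=C_\theta\,(h_y-p')=-\frac{2L}{1+s^2}.
\]
A similar formula holds at $\sigma=t$. Therefore
\[
L=\tfrac12\Lambda(t-s)(1+s^2),\qquad N=-\tfrac12\Lambda(t-s)(1+t^2).
\]
Evaluate the Hessian form of $h$ on the complex vector
\[
(1,-i)=\frac{(t+i)(1,s)-(s+i)(1,t)}{t-s}.
\]
We obtain
\[
h_{xx}-h_{yy}-2ih_{xy}=\frac{(t+i)^2L+(s+i)^2N}{(t-s)^2}=-i\Lambda(s+i)(t+i)=-i\,C(-i,h_x-ih_y).
\]
Since $h$ is harmonic, $\tau:=h_x-ih_y$ is a holomorphic function of $w=x+iy$, and the left side equals $2\tau'$. So $\tau$ satisfies the Riccati equation
\begin{equation}\label{eq-riccati}
\tau'=-\tfrac{i\lambda}{2}\,\tau^2+c_1\tau+c_0
\end{equation}
with constants $\lambda\in\R$ and $c_0,c_1\in\C$. Here $h=\operatorname{Re}\int\tau\,dw$, and $\tau$ is nonconstant because $K\ne0$.

If $\lambda=c_1=0$, then $h$ is a harmonic polynomial of degree $2$, and we get \eqref{s1}. If $\lambda=0$ and $c_1\ne0$, then $h$ differs from some $\operatorname{Re}e^{c_1w+c_2}$ by an affine function, and we get \eqref{s3}.

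Let $\lambda\ne0$. Multiplying $h$ by $\lambda/2$ and adding a linear function, we reduce \eqref{eq-riccati} to $\tau'=-i\tau^2+c_2$. Write locally $\tau=-i\varphi'/\varphi$. Then $\varphi''=ic_2\varphi$ and $h=\arg\varphi+\mathrm{const}$. As $\varphi'/\varphi$ is nonconstant, a complex affine change of $w$ makes $\varphi$ proportional to $w$ if $c_2=0$, and to $\sin w$ if $c_2\neq0$. This gives \eqref{s5} and \eqref{s4}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-iso}]
For $a\ne-1$, combine Lemma~\ref{l-nonminimal} with Theorem~\ref{th-YSP}. Let $a=-1$, so that $b=0$.

We first compare the two lists. The surface $r_0$ satisfies $z=e^y|\sin x|$ with $\sin x\ne0$, so it is isotropic similar to a part of \eqref{s3}. The isotropic similarity $(x,y,z)\mapsto(x/2,\,y/2,\,x/2-z)$ takes \eqref{s6} into \eqref{s4}, because
\[
\frac{\cos u-\cos v}{\cos u+\cos v}=\tan\frac{u+v}{2}\,\tan\frac{v-u}{2}.
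\]
Thus \eqref{s3} and \eqref{s4} contain admissible translational surfaces. So does \eqref{s5}: take
\[
(\cos u,\sin u,u/2)+(\cos v,\sin v,v/2),\qquad 0<v<\pi/2<u<\pi.
\]
The admissible parts of \eqref{s3}--\eqref{s5} have $H=0$. They have $K\ne0$ because the second derivatives of $e^w$, $\log\sin w$, and $\log w$ have no zeros. This proves the ``if'' part.

Conversely, let the surface have the ratio $-1$. If $\alpha$ or $\beta$ contains a planar arc, apply Theorem~\ref{th-YSP} to the corresponding piece of the surface. Otherwise apply Lemma~\ref{l-minimal}. In both cases, after an isotropic similarity, an open piece satisfies one of the analytic equations \eqref{s1}, \eqref{s3}--\eqref{s5}. The surface is connected and is locally the graph of a harmonic function, hence analytic. So the same equation holds on all of it.
\end{proof}

\subsection{Constant isotropic mean curvature}

The case of two non-planar curves with $H=\mathrm{const}$ is also mentioned as unsolved in \cite[Section~1.1]{YSP}. For $H=0$, a non-planar surface has a piece with $K\neq0$, so by analyticity it lies on one of the minimal surfaces above. For $H\ne0$, the following result reduces the problem to the cases treated in \cite{Milin,Aydin}.

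\begin{prop}
If an admissible translational surface has nonzero constant isotropic mean curvature, then one of its generating curves lies in an isotropic plane.
\end{prop}

\begin{proof}
Suppose not. Let $e_j(\sigma):=\sigma^j/(1+\sigma^2)$, so that $[e_2]=-[e_0]$ and $[e_3]=-[e_1]$. Expanding $(t-s)^3$ in \eqref{eq-H}, we get
\[
[p]\otimes[G]-[F]\otimes[q]=8H\bigl([e_1]\otimes[e_0]-[e_0]\otimes[e_1]\bigr).
\]
The right side has rank $2$. Hence $[p]$ and $[F]$ form a basis of the real span of $[e_0]$ and $[e_1]$. So $p$ and $F$ are rational functions, each with a pole of order exactly $1$ at $s=i$.

For fixed $t$, equation \eqref{eq-H} is now an identity between rational functions of $s$. The term $(t-s)Fp'$ has a pole of order $3$ at $s=i$, and all other terms have poles of order at most $2$. This is impossible.
\end{proof}

\section{Translational surfaces in Euclidean geometry}

In this section all curvatures are Euclidean. A surface is \emph{flat} if $K\equiv0$. Our second main result is the following.

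\begin{theorem}\label{th-euc}
Let $\Phi(H,K)$ be a nonzero real polynomial of degree at most $3$ in $H$. If a translational surface satisfies $\Phi(H,K)=0$, then $HK=0$ at every point. If $\Phi$ is not divisible by $HK$, then the surface is minimal or flat.
\end{theorem}

\begin{cor}\label{cor-euc}
Consider a translational surface in Euclidean space.
\begin{enumerate}
\item[(i)] If it has a constant ratio $a\ne0$ of principal curvatures, then $a=-1$.
\item[(ii)] If it has nonzero constant mean curvature, then it lies on a circular cylinder.
\item[(iii)] If it satisfies a nontrivial linear relation with constant coefficients between $\kappa_1,\kappa_2,1$ or between $H,K,1$, then it is minimal or flat.
\end{enumerate}
\end{cor}

\begin{proof}
A relation $\kappa_1=m\kappa_2+n$, for either numbering of the curvatures, implies
\[
(1+m)^2K-4mH^2-2n(1-m)H+n^2=0.
\]
This polynomial is nonzero and not divisible by $HK$, and the same is true of a nontrivial linear relation between $H,K,1$. So (iii) follows from the theorem. It implies (i), where $K\ne0$. In (ii) it shows that the principal curvatures are the constants $0$ and $2H$, which characterizes parts of circular cylinders.
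\end{proof}

Thus the Euclidean translational CRPC surfaces are exactly the minimal translational surfaces with $K\ne0$, which are described in \cite{LP,HLmin}.

\begin{example}
The bound $3$ cannot be raised. The paraboloid $2z=x^2+y^2$ is translational. Its principal curvatures are $(1+x^2+y^2)^{-1/2}$ and $(1+x^2+y^2)^{-3/2}$. So $HK\ne0$ and
\[
(4H^2-2K)^2=K(1+K)^2.
\]
\end{example}

To prove the theorem, parameterize the curves by arclength, and put $\ba:=\alpha'(u)$ and $\bb:=\beta'(v)$. In this section we write
\[
W:=1-(\ba\cdot\bb)^2,\qquad L:=\det(\ba',\ba,\bb),\qquad N:=\det(\bb',\ba,\bb).
\]
The second fundamental form is $(L\,du^2+N\,dv^2)/\sqrt W$. Hence
\begin{equation}\label{eq-HK-euc}
K=\frac{LN}{W^2},\qquad H=\frac{L+N}{2W^{3/2}}.
\end{equation}
Computing Gram determinants, we also have
\begin{equation}\label{eq-gram}
L^2=(\ba'\cdot\ba')\,W-(\ba'\cdot\bb)^2,\qquad N^2=(\bb'\cdot\bb')\,W-(\ba\cdot\bb')^2.
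\end{equation}
Reversing the orientation of $\beta$ replaces $\bb$ by $-\bb$ and $H$ by $-H$, and keeps $K$.

Suppose that $HK\ne0$ at some point. After shrinking, $HK\neq0$ everywhere; in particular, $\ba'$ and $\bb'$ vanish nowhere. After a rotation and further shrinking, $\ba$ and $\pm\bb$ avoid the point $(0,0,1)$. Let $\zeta(u),\eta(v)\in\C$ be the stereographic coordinates of $\ba(u),\bb(v)$. Apply Lemma~\ref{l-closure} to $\gamma=(\zeta,\bar\zeta,\zeta',\bar\zeta')$. Denote the coordinates in $\C^4$ by $(\zeta,\zeta^*,\dot\zeta,\dot\zeta^*)$, and take $R=\dot\zeta\,(1+\zeta\zeta^*)$. The formulas
\begin{equation}\label{eq-stereo}
\ba=\frac{(\zeta+\zeta^*,\ -i(\zeta-\zeta^*),\ \zeta\zeta^*-1)}{1+\zeta\zeta^*},\qquad
\ba'=\dot\zeta\,\frac{\partial\ba}{\partial\zeta}+\dot\zeta^*\frac{\partial\ba}{\partial\zeta^*}
\end{equation}
extend $\ba$ and $\ba'$ to rational vector functions on $X$, which are regular on $X^\circ$. For fixed $v$, they also extend $W,L,N$, the dot product being complex bilinear. Identities \eqref{eq-gram} remain true, and so does the chordal distance formula
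\begin{equation}\label{eq-chord}
1-\ba\cdot\bb=\frac{2(\zeta-\eta)(\zeta^*-\bar\eta)}{(1+\zeta\zeta^*)(1+\eta\bar\eta)}.
\end{equation}
We look for a point where exactly one factor of this numerator vanishes.

\begin{lemma}\label{l-point}
For a suitable orientation of $\beta$, there are a value $v$ and a point of $X^\circ$ at which $\zeta=\eta(v)$ and $\zeta^*\ne\bar\eta(v)$.
\end{lemma}

\begin{proof}
Let $E$ be the infinite set of stereographic coordinates of the points $\pm\bb(v)$, $v\in J$. If the lemma fails, then $\zeta^*=\bar\eta$ on $X^\circ\cap\{\zeta=\eta\}$ for each $\eta\in E$. By Lemma~\ref{l-closure}(c), we have $\zeta^*=M(\zeta)$ on $X$ for a rational function $M$. By Lemma~\ref{l-closure}(a), we get $\bar\eta=M(\eta)$ for all but finitely many $\eta\in E$.

Let $\overline M$ be obtained from $M$ by conjugating the coefficients. Then $\overline M(M(\eta))=\eta$ for infinitely many $\eta$, so $M$ has degree $1$. Hence one nontrivial equation
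\[
c_0+c_1\zeta+c_2\bar\zeta+c_3\zeta\bar\zeta=0
\]
is satisfied by all $\zeta(u)$ and by all but finitely many elements of $E$. By \eqref{eq-stereo}, its left side divided by $1+\zeta\bar\zeta$ is a nonzero complex affine function of the point of the sphere. Taking the real or the imaginary part, we find a real plane which contains all $\ba(u)$ and, for some $v$, both $\bb(v)$ and $-\bb(v)$. This plane passes through the origin, so it also contains $\ba'(u)$. Then $L=0$, contrary to $K\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-euc}]
Suppose that $HK\ne0$ at some point, and use the notation above. Fix the orientation, the value $v$, and the point $\xi\in X^\circ$ given by Lemma~\ref{l-point}. The number
\[
D:=\frac{2(\zeta^*-\bar\eta)}{(1+\zeta\zeta^*)(1+\eta\bar\eta)},
\]
evaluated at $\xi$, is nonzero. By \eqref{eq-chord} and its derivatives, at $\xi$ we have
\[
\ba\cdot\bb=1,\qquad \ba'\cdot\bb=-D\dot\zeta\ne0,\qquad \ba\cdot\bb'=D\eta'(v)\ne0.
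\]
Thus $W=0$ at $\xi$, and \eqref{eq-gram} shows that $L\ne0$ and $N\ne0$ there.

Since $H\ne0$ on the surface, $L+N$ does not vanish identically on $X$. Let $R_1$ be its numerator, and take an arc through $\xi$ as in Lemma~\ref{l-closure}(b). Along the arc, $W=2D\eps+O(\eps^2)$, and $L+N$ has some finite order $m\ge0$. Therefore \eqref{eq-HK-euc} defines $K$ and $H$ as Laurent series in $\eps^{1/2}$, of orders
\[
\operatorname{ord}K=-2,\qquad \operatorname{ord}H=m-\tfrac32.
\]

The product $\Phi(H,K)\Phi(-H,K)$ is a polynomial in $H^2$ and $K$, hence a rational function on $X$. It vanishes on $\gamma(I)$ for either orientation of $\beta$, so it vanishes along the arc. Thus one of the series $\Phi(H,K)$ and $\Phi(-H,K)$ is zero. However,
\[
2\operatorname{ord}(H^jK^k)=(2m-3)j-4k.
\]
Since $2m-3$ is odd, these numbers are pairwise distinct for $0\le j\le3$ and $k\ge0$. So the monomial of least order in $\Phi(\pm H,K)$ cannot cancel. This contradiction proves that $HK\equiv0$.

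The values of $(H,K)$ now form a connected subset of the union of the two coordinate axes. If $\Phi$ is not divisible by $HK$, then $\Phi$ has only finitely many zeros on one of the axes. The connected set is then a single point or lies in the other axis. In both cases $H\equiv0$ or $K\equiv0$.
\end{proof}

\section{Open problems}

We have not classified the translational surfaces with an arbitrary Weingarten relation. In Euclidean space the examples we know are cylinders, minimal surfaces, the paraboloid of revolution, and sums of two coaxial helices or circles. The last ones are Weingarten because they are invariant under a group of helical motions or rotations. Are there any others?

In isotropic geometry the analog of Theorem~\ref{th-euc} is false even for linear relations and non-planar curves. For instance, take $p=s^2$, $q=t^2$, $f=s+k$, and $g=t+k$ with a constant $k$. Then $P=Q=(t-s)^2$, and \eqref{eq-HK} gives $2H-K=1+k^2$. It would be interesting to find all isotropic translational surfaces with a linear relation between $H$ and $K$.

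\appendix
\section{The Zariski closure of a curve}\label{sec-app}

We use only basic facts about complex varieties, for which we refer to \cite{Shafarevich}.

\begin{proof}[Proof of Lemma~\ref{l-closure}]
A descending chain of algebraic sets stabilizes. So we can shrink $I$ until the image of every subinterval has the same closure $X$. Suppose that a product $R'R''$ vanishes on $X$, while $R'$ does not vanish identically there. Then $R'\circ\gamma$ has no zeros on some subinterval. On this subinterval $R''\circ\gamma=0$, so $R''$ vanishes on $X$. Hence $X$ is irreducible.

Let $X^\circ$ be the set of smooth points of $X$ at which $R\ne0$ and $d\xi_1|_X\ne0$. Since $\xi_1$ is nonconstant, this is a dense Zariski open subset of $X$.

(a) By Chevalley's theorem, $\xi_1(X^\circ)$ is a constructible subset of $\C$. It is infinite, so its complement is finite.

(b) Identify a neighborhood of $\xi$ in $X$ with a ball centered at $\xi$, using holomorphic coordinates of which the first is the increment of $\xi_1$. As $X$ is irreducible, $R_1$ does not vanish identically on the ball. So $R_1\neq0$ at some point of the ball with nonzero first coordinate. The complex line joining this point to the center gives the required arc.

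(c) Let $Z\subset\C^2$ be the Zariski closure of the projection of $X$ to the $(\xi_1,\xi_2)$-plane. It is irreducible. The projection of $X^\circ$ is constructible and dense in $Z$, so it contains $Z$ minus a proper subvariety. If $Z=\C^2$, then all but finitely many lines $\xi_1=w$ contain infinitely many points of this projection, contrary to the hypothesis. So $Z$ is an irreducible curve, whose equation has some degree $d\ge1$ in $\xi_2$. All but finitely many lines $\xi_1=w$ then contain $d$ distinct points of the projection of $X^\circ$. By the hypothesis, $d=1$.
\end{proof}

\end{document}
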